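\documentclass{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\epf}{\hfill\rule{.7em}{.7em}\par\medskip}
\newcommand{\lt}{{\L}o{\'s}-Tarski}

\begin{document}

\title{Preservation modulo Bounded Cores\\ via Herbrand Disjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Sankaran, Adsul,
Madan, Kamath and Chakraborty: a first order sentence is preserved
under substructures modulo cores of size at most $B$ iff it is
equivalent to an $\exists^B\forall^*$ sentence. Earlier proofs use
saturated structures or transfinite elementary chains. Ours uses
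Skolem functions and one application of the compactness theorem, and
works for every vocabulary. It also exhibits the equivalent sentence,
whose matrix is a Herbrand disjunction of the given one. The same
argument handles finite cores of unbounded size, and shows that a
theory with cores of size at most $B$ has $\exists^B\forall^*$ axioms.
\end{abstract}

\section{Introduction}

A preservation theorem recovers the syntactic shape of a First Order
(FO) sentence from a closure property of its models. The standard
example is the {\lt} theorem, which matches closure under
substructures with universal sentences~\cite{chang-keisler}. Sankaran,
Adsul, Madan, Kamath and Chakraborty~\cite{cores} weakened the closure
requirement so that it applies only to the substructures containing a
`core' of at most $B$ elements. They showed that the matching
sentences are then those with prefix $\exists^B\forall^*$. This
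result, now called the generalized {\lt} theorem, was developed
further in~\cite{apal, thesis}. We know of two proofs of it. The
original one goes through saturated structures~\cite{cores, apal}. A
later one, due to Sankaran~\cite{thesis, revisiting}, builds the
required amount of saturation with elementary chains.

In this paper, we prove the theorem with neither device. The idea is
to express `there is no core of size at most $B$' by a set of
sentences of the form
$\forall\bar{x}\,\beta(\bar{x},F_1(\bar{x}),\ldots,F_n(\bar{x}))$,
where $\bar{x}$ has length $B$, $\beta$ is quantifier-free and the
$F_i$ are new function symbols. Since the $F_i$ are applied to
$\bar{x}$ only, any finite part of this set is the Skolem form of a
$\forall^B\exists^*$ sentence, and compactness finishes the proof.
Section~\ref{section:cores} states the theorem and reviews the earlier
proofs. Section~\ref{section:herbrand} proves the one lemma that we
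need, and Section~\ref{section:proof} deduces the theorem. These two
sections are the whole proof. In Section~\ref{section:additional}, we
apply the argument to finite cores and to theories.
Section~\ref{section:conclusion} closes with two questions.

Our terminology follows~\cite{chang-keisler}. The vocabulary $\tau$
may have any size and may contain predicate and function symbols;
constants count as function symbols of arity $0$. Equality is allowed.
Structures are non-empty, and may be finite or infinite. We use the
same letter for a structure and its universe. For $B\ge 0$, an
\emph{$\exists^B\forall^*$ sentence} has the form $\exists x_1\ldots
\exists x_B\,\forall\bar{y}\,\beta$, where $\bar{y}$ is a finite tuple
of variables and $\beta$ is quantifier-free. A $\Sigma^0_2$ sentence
is an $\exists^B\forall^*$ sentence for some $B$. Apart from prenex
normal form, the only result that we quote is the \emph{compactness
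theorem}: a set of sentences has a model if each of its finite subsets
has one.

\section{Cores and their syntactic characterization}\label{section:cores}

We start with the notions introduced in~\cite{cores}.

\begin{defn}(\textbf{Cores})
Let $M$ be a model of a sentence $\phi$. A finite set $C\subseteq M$
is a \emph{core} of $M$ w.r.t.\ $\phi$ if $\phi$ holds in all
substructures of $M$ that contain $C$. We write $\phi\in PSC_f$ if
each model of $\phi$ has a core, and $\phi\in PSC(B)$ if each model of
$\phi$ has a core with at most $B$ elements.
\end{defn}

\noindent\textbf{Example 1:} Let $\phi=\exists u\forall v\,E(u,v)$. A
vertex with an edge to every vertex keeps this property in each
substructure to which it belongs. So it forms a core by itself, and
$\phi\in PSC(1)$.

\medskip
The result to be proved is the following. Its case $B=0$ is the {\lt}
theorem, which we do not assume.

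\begin{theorem}(Sankaran, Adsul, Madan, Kamath, Chakraborty~\cite{cores})\label{theorem:main}
For every $B\ge 0$ and every FO sentence $\phi$, we have $\phi\in
PSC(B)$ iff $\phi$ is equivalent to an $\exists^B\forall^*$ sentence.
\end{theorem}

Both earlier proofs take a model $M$ of the $\forall^B\exists^*$
consequences of $\neg\phi$. They show by compactness that the
universal type of each $B$-tuple $\bar{a}$ of $M$ is satisfied in some
model of $\neg\phi$. The main work is to embed these models around the
respective tuples. This requires enlarging $M$, which creates new
tuples needing the same treatment. In~\cite{cores}, this work is done
by the existence of saturated elementary extensions, the embedding
theorem for saturated structures and the L\"owenheim-Skolem theorem.
In~\cite{revisiting}, it is done by existential amalgamation along a
transfinite elementary chain, and then by iterating that construction
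along a second chain. Each proof ends with another application of
compactness.

The proof below has no embedding step and enlarges no universe. The
substructure around $\bar{a}$ will simply be the set of values of
certain terms, which we now describe.

\section{Revisiting Herbrand disjunctions}\label{section:herbrand}

The construction in this section is the classical one of Skolem and
Herbrand~\cite{herbrand} (see~\cite{buss} for a survey), with $B$
distinguished variables added. The version closest to ours is that of
Badano~\cite{badano}, who also indexes variables by tuples of terms.
Part (b) of Lemma~\ref{lemma:refuting} is the argument used in her
proof of Herbrand's theorem.

Fix $B$, variables $\bar{x}=(x_1,\ldots,x_B)$ and a sentence $\phi$.
Passing to prenex form and inserting dummy quantifiers, we write
\begin{equation}\label{eq:prenex}
\phi=\exists u_1\forall v_1\ldots\exists u_m\forall v_m\;
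\alpha(u_1,v_1,\ldots,u_m,v_m)
\end{equation}
with $\alpha$ quantifier-free.

\begin{defn}(\textbf{Instances})\label{defn:instances}
Let $H$ be the set of $\tau$-terms generated by these rules.
\begin{enumerate}
\item The variables $x_1,\ldots,x_B$ are in $H$.
\item If $t_1,\ldots,t_r\in H$ and $f\in\tau$ is an $r$-ary function
  symbol, then $f(t_1,\ldots,t_r)\in H$.
\item If $t_1,\ldots,t_j\in H$, where $0\le j\le m$, then $H$ contains
  a new variable named $y[t_1,\ldots,t_j]$.
\end{enumerate}
An \emph{instance} of $\phi$ is a formula
\[
\alpha\bigl(t_1,\,y[t_1],\;t_2,\,y[t_1,t_2],\;\ldots,\;
t_m,\,y[t_1,\ldots,t_m]\bigr)
\]
with $t_1,\ldots,t_m\in H$. An assignment of elements of a structure
$M$ to the variables of $H$ is \emph{refuting} if it makes every
instance false in $M$.
\end{defn}

The bracketed sequence is only a name: different sequences name
different variables, and substitutions do not act inside the brackets.
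Thus instances are ordinary quantifier-free $\tau$-formulae. A finite
disjunction of them is a \emph{Herbrand disjunction}. The variable
$y[\,]$ is there to make $H$ non-empty when $B=0$. We write $s(t)$ for
the value of a term $t$ under an assignment $s$.

\begin{lemma}\label{lemma:refuting}
Let $\bar{a}$ be a $B$-tuple from a $\tau$-structure $M$.
\begin{enumerate}[(a)]
\item If $\phi$ fails in $M$, then some refuting assignment sends
  $\bar{x}$ to $\bar{a}$.
\item If some refuting assignment sends $\bar{x}$ to $\bar{a}$, then
  $\phi$ fails in a substructure of $M$ containing $\bar{a}$.
\end{enumerate}
\end{lemma}

\pf (a) Since $M\models\forall u_1\exists v_1\ldots\forall u_m\exists
v_m\,\neg\alpha$, we can choose functions $g_j:M^j\to M$, for $1\le
j\le m$, such that
\[
M\models\neg\alpha\bigl(b_1,g_1(b_1),\ldots,b_m,g_m(b_1,\ldots,b_m)\bigr)
\quad\text{for all }b_1,\ldots,b_m\in M.
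\]
Define $s$ by recursion on the generation of $H$. Let
$s(\bar{x})=\bar{a}$, let $s(y[\,])$ be arbitrary, and for $j\ge1$ let
$s(y[t_1,\ldots,t_j])=g_j(s(t_1),\ldots,s(t_j))$. Taking $b_j=s(t_j)$
above shows that $s$ is refuting.

(b) Let $s$ be the given assignment. The set $N=\{s(t)\mid t\in H\}$
is non-empty, contains $\bar{a}$ and is closed under the functions of
$M$, so it is a substructure. Suppose $N\models\phi$. Choose $t_1\in
H$ whose value is a witness for $u_1$ in $N$, and give $v_1$ the value
$s(y[t_1])$. Given these, choose $t_2\in H$ whose value is a witness
for $u_2$, give $v_2$ the value $s(y[t_1,t_2])$, and so on. After $m$
rounds we have an instance that is true in $N$ under $s$. Being
quantifier-free, it is true in $M$ under $s$, a contradiction. \epf

\noindent\textbf{Example 2:} Take $\phi$ from Example 1, $B=1$ and
$M=(\mathbb{Z},\le)$. The instances are the formulae $E(t,y[t])$.
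Setting $s(x_1)=s(y[\,])=a$ and $s(y[t])=s(t)-1$ makes all of them
false, and $N$ consists of the integers $\le a$. No finite
substructure could serve as $N$, since finite linear orders have least
elements. This is why relativizing $\phi$ to finitely many variables
does not prove Theorem~\ref{theorem:main}, as observed
in~\cite[Section 3.2]{cores}.

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\noindent\underline{If}: Universal formulae pass to substructures. So
in a model of an $\exists^B\forall^*$ sentence, the witnesses for the
existential quantifiers form a core.

\medskip
\noindent\underline{Only if}: Let $\phi\in PSC(B)$. For each finite
non-empty set $D$ of instances, put
\[
\theta_D\;=\;\exists\bar{x}\;\forall\bar{y}\;\bigvee_{\delta\in D}\delta,
\]
where $\bar{y}$ lists the variables of $D$ other than $\bar{x}$. This
is an $\exists^B\forall^*$ sentence over $\tau$. By
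Lemma~\ref{lemma:refuting}(a), $\theta_D$ fails wherever $\phi$ fails.
It therefore suffices to show that $\phi$ implies some $\theta_D$.
Suppose that it implies none.

For each variable $y$ introduced by rule 3, take a new $B$-ary
function symbol $F_y$. Let $\delta^*(\bar{x})$ be the result of
replacing each such $y$ by $F_y(\bar{x})$ in $\delta$, and let
\[
\Delta=\{\forall\bar{x}\,\neg\delta^*\mid\delta\text{ is an instance}\},
\qquad
\Delta_D=\{\forall\bar{x}\,\neg\delta^*\mid\delta\in D\}.
\]
A model of $\neg\theta_D$ satisfies
$\forall\bar{x}\,\exists\bar{y}\,\bigwedge_{\delta\in D}\neg\delta$.
Choosing witnesses $\bar{y}$ for each value of $\bar{x}$ expands it to
a model of $\Delta_D$. As $\phi\wedge\neg\theta_D$ has a model for
every $D$, every finite subset of $\{\phi\}\cup\Delta$ has a model. By
compactness, so does the whole set. Let $M$ be the $\tau$-reduct of
such a model.

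For every $B$-tuple $\bar{a}$ from $M$, the sentences of $\Delta$ say
that the assignment $\bar{x}\mapsto\bar{a}$, $y\mapsto F_y(\bar{a})$
is refuting. By Lemma~\ref{lemma:refuting}(b), $\bar{a}$ lies in a
substructure in which $\phi$ fails. So $M$ is a model of $\phi$ with
no core of size at most $B$, a contradiction. \epf

\section{Additional observations}\label{section:additional}

We now show that the same argument yields some related results. None
of them is needed for Theorem~\ref{theorem:main}.

\subsection{The case of finite cores}

The following is derived in~\cite{cores} from the
Chang-{\L}o{\'s}-Suszko theorem. We obtain it by treating all values
of $B$ together.

\begin{theorem}\label{theorem:finite}
The sentences in $PSC_f$ are exactly those having a $\Sigma^0_2$
equivalent.
\end{theorem}

\pf One direction is the `If' part above. For the other, let $\phi\in
PSC_f$. For each $B\ge0$, form the set $\Delta$ of
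Section~\ref{section:proof} and call it $\Delta^B$, using disjoint
sets of new function symbols for different $B$. By the last paragraph
of that section, the $\tau$-reduct of a model of
$\{\phi\}\cup\bigcup_B\Delta^B$ would have no core of any finite size.
So by compactness, some set
$\{\phi\}\cup\Delta^0_{D_0}\cup\cdots\cup\Delta^n_{D_n}$ has no model.
A model of $\phi$ in which $\theta_{D_0},\ldots,\theta_{D_n}$ all fail
would expand to a model of this set. Hence $\phi$ implies
$\theta_{D_0}\vee\cdots\vee\theta_{D_n}$. Each disjunct implies $\phi$
by Lemma~\ref{lemma:refuting}(a), and the disjunction has a
$\Sigma^0_2$ prenex form. \epf

\subsection{The case of theories}

In Section~\ref{section:proof}, the sentence $\phi$ has two roles: it
holds in $M$, and it fails in the substructures. We can give these
roles to different sets of sentences.

\begin{proposition}\label{proposition:two-sets}
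Let $T$ and $\Phi\ne\emptyset$ be sets of $\tau$-sentences. Suppose
that each model of $T$ has a subset $C$ of size at most $B$ such that
every substructure containing $C$ satisfies some member of $\Phi$.
Then $T$ implies an $\exists^B\forall^*$ sentence, each of whose
models satisfies some member of $\Phi$.
\end{proposition}

\pf Write each $\chi\in\Phi$ in the form (\ref{eq:prenex}), with
$m_\chi$ pairs of quantifiers. Generate a single set $H$ as in
Definition~\ref{defn:instances}, letting rule 3 introduce a variable
$y_\chi[t_1,\ldots,t_j]$ for each $\chi\in\Phi$ and $0\le j\le
m_\chi$. Form the instances of $\chi$ with the variables
$y_\chi[\ldots]$ in the universal positions, and let `instance' mean
an instance of any member of $\Phi$.

Lemma~\ref{lemma:refuting} now holds with `$\phi$ fails' read as `all
members of $\Phi$ fail'. In (a), we evaluate $y_\chi[\ldots]$ with the
functions $g_j$ chosen for $\chi$. In (b), we apply the argument to
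each $\chi$ in the same substructure $N$.

Define $\theta_D$ and $\Delta$ as before. By (a), each model of
$\theta_D$ satisfies some member of $\Phi$. If $T$ implied no
$\theta_D$, then each $T\cup\Delta_D$ would have a model, and hence so
would $T\cup\Delta$. By (b), every $B$-tuple of its $\tau$-reduct
would lie in a substructure in which all members of $\Phi$ fail. This
contradicts the hypothesis. \epf

Following~\cite{apal}, say that a theory $T$ is \emph{$PSC(B)$ modulo}
a theory $V$ if each model of $V\cup T$ has a subset $C$ of size at
most $B$ such that every substructure that contains $C$ and satisfies
$V$ also satisfies $T$.

\begin{corollary}\label{corollary:theories}
If $T$ is $PSC(B)$ modulo $V$, then $T$ is equivalent modulo $V$ to a
set $\{\theta_\phi\mid\phi\in T\}$ of $\exists^B\forall^*$ sentences.
\end{corollary}

\pf For $\phi\in T$, apply Proposition~\ref{proposition:two-sets} to
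$V\cup T$ and $\Phi=\{\phi\}\cup\{\neg\sigma\mid\sigma\in V\}$. The
resulting sentence $\theta_\phi$ satisfies $V\cup T\models\theta_\phi$
and $V\cup\{\theta_\phi\}\models\phi$. \epf

When $T$ is a single sentence, this is the non-trivial direction of
Theorem~\ref{theorem:main} modulo a theory, proved in~\cite{apal}. For
arbitrary $PSC(B)$ theories, Sankaran~\cite{thesis, summary} obtains
$\Sigma^0_2$ axioms outright, and $\exists^B\forall^*$ axioms under an
additional model-theoretic hypothesis.
Corollary~\ref{corollary:theories} shows that this last conclusion
needs no such hypothesis.

\section{Conclusion and Future Work}\label{section:conclusion}

Every sentence in $PSC(B)$ is equivalent to one of its own Herbrand
disjunctions, with $B$ variables quantified existentially and the rest
universally. The sentences $\theta_D$ are finite approximations of one
infinitely long sentence. Proving preservation theorems by such
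approximations is an old idea, found in the work of
Keisler~\cite{keisler} and Makkai~\cite{makkai}, and used
in~\cite{thesis} for the conditional result just mentioned. For $B=0$,
our argument is essentially the model-theoretic proof of Herbrand's
theorem~\cite{badano}, in which the variables are replaced by
constants. What we have added is to replace them by functions of the
prospective core instead.

Two questions remain. First, the converse of
Corollary~\ref{corollary:theories} fails for infinite theories,
and~\cite{summary} asks for an exact characterization of $PSC(B)$
theories; our results do not give one. Second,
Lemma~\ref{lemma:refuting} applies to finite structures as well, so
the failure of Theorem~\ref{theorem:main} in the finite~\cite{cores}
is due entirely to the compactness step. It would be interesting to
know over which classes of finite structures the sentences $\theta_D$
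still suffice.

\end{document}
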